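\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,esint}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\Div}{div}
\newcommand{\bR}{\mathbb R}
\newcommand{\sD}{\mathscr D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\A}{\mathbf A}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}

\title[Green's function with drift in space-time $\BMO^{-1}$]{Green's function for second order parabolic equations with drift in space-time $\BMO^{-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

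\begin{abstract}
We construct Green's functions for $Pu=\partial_t u-\Div(\A\nabla u+\vec b u)+\vec c\cdot\nabla u+du$ in $\bR\times\Omega$, for any domain $\Omega\subset\bR^n$ and bounded measurable elliptic $\A$. We assume that $d\ge\Div\vec b$, $d\ge\Div\vec c$, and that $\vec c-\vec b$ lies in a parabolic $\BMO^{-1}$ space which allows cancellation in time as well as in space. We prove a global Gaussian upper bound whose exponent has the optimal dependence on the norm of $\vec c-\vec b$, and a Gaussian lower bound in the conservative case. For smooth coefficients, we give a condition on $\vec c-\vec b$ that is necessary and sufficient for the Gaussian bound.
\end{abstract}

\maketitle

\section{Introduction}

We study Green's function of the operator
\[
Pu=\partial_t u-\Div(\A\nabla u+\vec b u)+\vec c\cdot\nabla u+du
\]
in $\sD=\bR\times\Omega$, where $\Omega$ is an arbitrary domain in $\bR^n$ and $n\ge1$. This is the kernel $G(t,x,s,y)$ that solves the Cauchy problem with zero lateral boundary values; Theorem~\ref{thm_main} gives the exact meaning. Put
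\[
\vec v=\vec c-\vec b,\qquad V=d-\Div\vec b,\qquad V^*=d-\Div\vec c,
\]
so that $V-V^*=\Div\vec v$. We call $\vec v$ the drift. The operator and its adjoint take the form
\begin{align*}
Pu&=\partial_t u-\Div(\A\nabla u)+\vec v\cdot\nabla u+Vu,\\
P^*u&=-\partial_t u-\Div(\A^{\mathsf T}\nabla u)-\vec v\cdot\nabla u+V^*u.
\end{align*}

We measure the drift in a space-time analogue of the space $\BMO^{-1}$ of Koch and Tataru \cite{KT}. For $X=(t,x)$, let $\abs X=\max(\abs t^{1/2},\abs x)$ and $Q_r(X)=\{Y:\abs{Y-X}<r\}$. Fix a function $\zeta(t,x)=\zeta^0(t)\zeta^1(x)$ in $C_c^\infty(Q_1(0))$ whose two factors are nonnegative and have integral one, and let $\zeta_k(t,x)=2^{k(n+2)}\zeta(4^kt,2^kx)$. For a tempered distribution $f$ on $\bR^{n+1}$, define
\[
\norm f_*^2=\sup_{j\in\mathbb Z,\ X\in\bR^{n+1}}\ \fint_{Q_{2^{-j}}(X)}\sum_{k\ge j}4^{-k}\abs{f*\zeta_k}^2 .
\]
This norm is invariant under translations and under $f\mapsto rf(r^2t,rx)$ for $r=2^j$. The following three conditions are denoted by (H).
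\begin{enumerate}[({H}1)]
\item $\A$ is measurable, and $\A\xi\cdot\xi\ge\nu\abs\xi^2$ and $\abs\A\le\nu^{-1}$ for some $\nu\in(0,1)$.
\item $\vec b,\vec c\in L_{2,\rm loc}(\sD)$ and $d\in L_{1,\rm loc}(\sD)$. The drift extends to a tempered distribution on $\bR^{n+1}$, still denoted by $\vec v$, with $\norm{\vec v}_*\le\Theta$.
\item $V\ge0$ and $V^*\ge0$ as distributions in $\sD$.
\end{enumerate}
No smallness of $\Theta$ is required. We shall prove that under (H), Green's function exists and satisfies
\begin{equation}\label{gauss}
0\le G(t,x,s,y)\le\frac{C}{(t-s)^{n/2}}\exp\left\{-\frac{\kappa\abs{x-y}^2}{(1+\Theta)^4(t-s)}\right\}
\end{equation}
for all $t>s$, with positive constants $C$ and $\kappa$ depending only on $n$ and $\nu$. For $n\ge2$ the power $4$ cannot be lowered. A Gaussian lower bound holds when $\Omega=\bR^n$ and $V=V^*=0$. For smooth coefficients we also characterize the drifts for which a Gaussian bound holds.

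Let us recall the earlier work. Without lower order terms, two-sided Gaussian bounds are due to Aronson \cite{Ar}; see also Nash \cite{Nash}, Davies \cite{Da}, and Fabes and Stroock \cite{FS}. Osada \cite{Os} allowed divergence free drifts that are derivatives of bounded functions. For divergence free drifts in $L_\infty(\BMO^{-1}_x)$, Seregin, Silvestre, \v Sver\'ak, and Zlato\v s \cite{SSSZ} proved the Harnack inequality, Qian and Xi \cite{QX} proved two-sided Gaussian bounds, and Dong and Kim \cite{DK} treated systems. Harnack inequalities under conditions of Morrey type are found in \cite{NU}.

Our starting point is the theorem of Kim and Xu \cite{KX}. They obtained the global Gaussian upper bound in any domain, assuming that $V\ge0$, $\Div\vec v\le0$, and
\begin{equation}\label{LPS}
\vec b,\vec c\in L_{p,q}(\sD),\quad d\in L_{p/2,q/2}(\sD),\quad 2\le p,q\le\infty,\quad \frac np+\frac2q=1,
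\end{equation}
where $L_{p,q}=L^q_tL^p_x$. These hypotheses imply (H2) and (H3). The symmetric condition (H3) comes from the elliptic work of Kim and Sakellaris \cite{KSa}. Coefficients in mixed Lorentz spaces were treated by Auscher and Egert \cite{AE} and by Baadi \cite{Ba}, who derive pointwise bounds from a local boundedness property.

To our knowledge, the largest class of drifts for which the upper bound was known is that of Kinzebulatov and Sem\"enov \cite{KS}, which builds on \cite{Se}. It consists of the fields whose components $f$ satisfy
\begin{equation}\label{mult}
\abs{\langle f(t),\psi^2\rangle}\le\Theta\norm{\nabla\psi}_2\norm\psi_2+g(t)\norm\psi_2^2,\qquad \int_s^t g\le\Theta\sqrt{t-s},
\end{equation}
for all $\psi\in C_c^\infty(\bR^n)$, with some $g\ge0$. This class contains $L_\infty(\BMO_x^{-1})$ and the critical spaces $L_{p,q}$. They take $\Omega=\bR^n$, $n\ge3$, and $\A$ symmetric. They also permit a divergence of small Kato norm, which we do not consider. For the lower bound they need more: the drift must be the sum of a divergence free field in $L_\infty(\BMO_x^{-1})$ and a field whose modulus satisfies \eqref{mult} with $g\in L_2$. See \cite{FZ} for recent short time asymptotics in related classes.

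Condition \eqref{mult} bounds the drift on each time slice separately. Our space contains this class. It also contains the whole parabolic Morrey space with integrability exponent one, and drifts that are admissible only because they oscillate in time (Lemma~\ref{lem_emb}). To treat such drifts one needs half a time derivative of the solution. Half derivatives in time go back to Kaplan \cite{Ka} and are central in \cite{AE}. Here, however, $V$ and $\Div\vec v$ have no upper bound, and the form associated with $P$ need not be bounded. We obtain the half derivative by a different argument, which passes from one level set of a density to the next.

Several ingredients are borrowed. The variational reasoning behind Theorem~\ref{thm_char} follows Donsker and Varadhan \cite{DV}, and the product of a forward and a backward solution is the density of a Schr\"odinger bridge \cite{Le}. We also use Davies' exponential weights \cite{Da}, Nash's logarithmic functional \cite{Nash,FS}, Bony's paraproducts \cite{Bo}, Maz'ya's dyadic truncations \cite{Ma}, and a splitting modeled on Lipschitz truncation \cite{AF}.

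Section~\ref{sec_pre} contains the definitions and states the key estimate, Lemma~\ref{lem_flux}. The theorems are stated in Section~\ref{sec_main} and proved in Section~\ref{sec_proof}. Section~\ref{sec_flux} is devoted to the proof of Lemma~\ref{lem_flux}.

\section{Preliminaries}\label{sec_pre}

\subsection{Notation and function spaces}
We write $\nabla$ for the spatial gradient, $\norm\cdot_r$ for the $L_r$ norm, and $C_b^\infty$ for the smooth functions that are bounded with all their derivatives. As in \cite{LSU}, $\mathring V_2$ denotes $L_\infty(L_2(\Omega))\cap L_2(H_0^1(\Omega))$ on a finite time interval, and $\mathring V_2^{1,0}$ consists of its elements that are continuous in time with values in $L_2(\Omega)$. The notation $a\lesssim b$ means $a\le Cb$ with $C$ depending only on $n$. Dependence on the fixed function $\zeta$ is not indicated.

\subsection{Embeddings}
\begin{lemma}\label{lem_emb}
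Each of the following conditions implies $\norm f_*\lesssim\Theta$.
\begin{enumerate}[(i)]
\item $\int_{Q_r(X)}\abs f\le\Theta r^{n+1}$ for all $X$ and $r$.
\item $f$ satisfies \eqref{mult}, the first inequality holding for almost every $t$.
\item $\abs f\le\Theta^2$ and $f=\partial_th$ with $\abs h\le1$.
\end{enumerate}
\end{lemma}

By H\"older's inequality, (i) holds for the zero extension of $\vec v$ under \eqref{LPS}. The function $\cos t$ satisfies (iii) but not (ii). When $g=0$, (ii) is part of a theorem of Maz'ya and Verbitsky \cite{MV}.

\begin{proof}
In case (i) we have $\abs{f*\zeta_k}\lesssim\Theta2^k$, and $\fint_{Q_{2^{-j}}}\abs{f*\zeta_k}\lesssim\Theta2^j$ for $k\ge j$. Multiply these bounds and sum in $k$. In case (iii), use $\abs{f*\zeta_k}\lesssim\min(\Theta^2,4^k)$.

For (ii), let $f_k(t)$ be the convolution of $f(t)$ with $2^{kn}\zeta^1(2^k\cdot)$. Let $r=2^{-j}$, let $B_r$ be a ball, and let $\chi$ be a standard cutoff supported in $B_{3r}$ and equal to $1$ on $B_{2r}$. Polarization gives
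\[
\abs{\langle\chi f(t),\psi\rangle}\lesssim(\Theta2^j+g(t))\,r^{n/2}(\norm\psi_2+r\norm{\nabla\psi}_2).
\]
In particular $\abs{f_j(t)}\lesssim\Theta2^j+g(t)$. Since $\sum_{k\ge j}4^{-k}\abs{\widehat{\zeta^1}(2^{-k}\xi)}^2\lesssim(4^j+\abs\xi^2)^{-1}$, Plancherel's theorem also gives
\[
\sum_{k\ge j}4^{-k}\fint_{B_r}\abs{f_k(t)}^2\lesssim\Theta^2\quad\text{if } g(t)\le\Theta2^j .
\]
Write $f_k=a_k+b_k$ with $a_k=f_k1_{\{g\le\Theta2^k\}}$. After covering $B_r$ by smaller balls if necessary, the last bound holds for $a_k$ with no restriction on $t$ and $j$. By Jensen's inequality, its average over $Q_r$ survives mollification in time. Finally $\abs{b_k}\lesssim g$, and $g$ satisfies (i) up to a constant.
\end{proof}

\subsection{Weak solutions}
Let $\psi\in L_2(\Omega)$. A weak solution of the problem
\begin{equation}\label{cauchy}
Pu=0\ \text{ in }(s,\infty)\times\Omega,\qquad u(s,\cdot)=\psi
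\end{equation}
is a locally bounded function $u$ that belongs to $\mathring V_2((s,T)\times\Omega)$ for every $T>s$, satisfies the equation in the sense of distributions, and tends to $\psi$ in $L_2(\Omega)$ as $t\downarrow s$.

\subsection{Smooth operators and the energy inequality}
We call $P$ \emph{smooth} if $\A$, $\vec v$, and $V$ belong to $C^\infty(\sD)$ and (H1) and (H3) hold. On each smooth subdomain $\Omega'\Subset\Omega$, such an operator has a classical Green's function $G'\ge0$ and solution operators $U(t,s)$. The functions $G'$ increase with $\Omega'$, and we define Green's function $G$ of $P$ as their limit. If $\Omega=\bR^n$ and $\A,\vec v,V\in C_b^\infty$, then $G$ is the usual fundamental solution.

By (H3) and the maximum principle,
\begin{equation}\label{markov}
\int G'(t,x,s,y)\,dy\le1,\qquad\int G'(t,x,s,y)\,dx\le1 .
\end{equation}
Solutions with zero lateral values satisfy
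\begin{equation}\label{energy}
\frac d{dt}\int u^2=-2\int\A\nabla u\cdot\nabla u-\int(V+V^*)u^2\le-2\nu\int\abs{\nabla u}^2,
\end{equation}
and the same holds for $P^*$ with time reversed. Nash's argument \cite{Nash,FS} therefore yields
\begin{equation}\label{nash}
G'(t,x,s,y)\le C(n,\nu)(t-s)^{-n/2}.
\end{equation}

\subsection{The flux inequality}
Let $\vec v$ be smooth in $\sD$. A pair $(W,\vec J)$ with compact support in $[t_0,t_1]\times\Omega$ is \emph{admissible} if $W\ge0$ is Lipschitz, $\int W(t,x)\,dx=1$ for all $t$, $\vec J$ is a bounded vector field, and
\[
\partial_tW+\Div(\vec vW+\vec J)=0\quad\text{in }(t_0,t_1)\times\Omega .
\]
With the convention $0/0=0$, its cost is
\[
\cI=\int_{t_0}^{t_1}\!\!\int_\Omega\left(\frac{\abs{\nabla W}^2+\abs{\vec J}^2}{W}+\abs{\Div\vec v}\,W\right).
\]
We say that $\vec v$ satisfies the \emph{flux inequality} with constant $K$ if
\begin{equation}\label{flux}
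\left|\int_{t_0}^{t_1}\!\!\int_\Omega\vec v\,W\right|^2\le K(t_1-t_0)(1+\cI)
\end{equation}
for all $t_0<t_1$ and all admissible pairs. Condition \eqref{mult} implies \eqref{flux} at once, by taking $\psi=\sqrt W$. The continuity equation plays no role in that case, but it is essential in the next lemma.

\begin{lemma}\label{lem_flux}
If $\vec v\in C_b^\infty(\bR^{n+1})$ and $\norm{\vec v}_*\le\Theta$, then \eqref{flux} holds with $K=C(n)(1+\Theta)^4$.
\end{lemma}

\section{Main results}\label{sec_main}

\begin{theorem}\label{thm_main}
Assume {\rm(H)}. There is a measurable function $G$ on $\sD\times\sD$, vanishing for $t\le s$, such that for every $s\in\bR$ and $\psi\in L_2(\Omega)$,
\[
u(t,x)=\int_\Omega G(t,x,s,y)\psi(y)\,dy
\]
is a weak solution of \eqref{cauchy}. It satisfies \eqref{gauss} with $C$ and $\kappa$ depending only on $n$ and $\nu$. If $\Omega=\bR^n$ and $V=V^*=0$, then $G$ can be chosen so that also
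\begin{equation}\label{lower}
G(t,x,s,y)\ge\frac{c}{(t-s)^{n/2}}\exp\left\{-\frac{\abs{x-y}^2}{c(t-s)}\right\}
\end{equation}
for $t>s$, with $c=c(n,\nu,\Theta)>0$.

If in addition \eqref{LPS} holds and $(n,p)\ne(2,2)$, then the weak solution is unique and belongs to $\mathring V_2^{1,0}$. In that case $G(t,\cdot,s,\cdot)$ is unique up to null sets.
\end{theorem}

The remaining theorems concern smooth operators and the bound
\begin{equation}\label{upper}
G(t,x,s,y)\le\frac{C_0}{(t-s)^{n/2}}\exp\left\{-\frac{\abs{x-y}^2}{K_0(t-s)}\right\},\qquad t>s .
\end{equation}

\begin{theorem}\label{thm_char}
Let $\vec v$ be a smooth vector field in $\sD$.
\begin{enumerate}[(a)]
\item If $\vec v$ satisfies \eqref{flux}, then every smooth operator with drift $\vec v$ satisfies \eqref{upper} with $C_0=C(n,\nu)$ and $K_0=C(\nu)(1+K)$.
\item Conversely, if all smooth operators with drift $\vec v$ and a given matrix $\A$ satisfy \eqref{upper} with the same constants, then \eqref{flux} holds with $K=K(n,\nu,C_0,K_0)$. When $\Div\vec v=0$, it suffices to assume \eqref{upper} for the operator with $V=0$.
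\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm_lower}
Let $\Omega=\bR^n$, and let $P$ be smooth with $\A,\vec v\in C_b^\infty$ and $V=V^*=0$. Then \eqref{upper} implies \eqref{lower} with $c=c(n,\nu,C_0,K_0)$.
\end{theorem}

Thus, for a divergence free drift in $C_b^\infty$, the upper bound for one matrix $\A$ implies two-sided bounds for every elliptic $\A\in C_b^\infty$, and both are equivalent to \eqref{flux}. The last theorem shows that Theorem~\ref{thm_main} is sharp in two respects.

\begin{theorem}\label{thm_sharp}
Let $n\ge2$, $\Omega=\bR^n$, and $P=\partial_t-\Delta+\vec v\cdot\nabla$.
\begin{enumerate}[(a)]
\item Let $\vec v=f(x_2,\dots,x_n)\vec e_1$ with $f\in C_b^\infty$. Then \eqref{upper} holds for some $C_0,K_0$ if and only if $\norm{\vec v}_*<\infty$, and in that case $\norm{\vec v}_*\lesssim K_0^{1/2}$.
\item For every $\lambda\ge1$ there is a divergence free $\vec v\in C_b^\infty$ with $\norm{\vec v}_*\lesssim\lambda$ such that \eqref{upper} forces $K_0\ge\lambda^4$, whatever the value of $C_0$.
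\end{enumerate}
\end{theorem}

\begin{remark}
Neither inequality in (H3) can be omitted. Let $n\ge2$, $\vec b=0$, $d=0$, $\A=\mathbf I$, and $\vec c=ax/(1+\abs x^2)$ with $a>n$. Then $V=0$, and (H2) holds by Lemma~\ref{lem_emb}(i). The integrable function $(1+\abs x^2)^{-a/2}$ is a stationary solution of $P^*\rho=0$, so even \eqref{nash} fails. The adjoint operator shows that $V\ge0$ is needed as well.
\end{remark}

\begin{remark}
Outside special classes such as that of Theorem~\ref{thm_sharp}(a), the exact condition is \eqref{flux} rather than $\norm{\vec v}_*<\infty$. For instance, any drift $\vec v(t)$ whose primitive is uniformly $\frac12$-H\"older continuous satisfies \eqref{flux}. We do not claim uniqueness of weak solutions under (H) alone.
\end{remark}

\section{Proofs of the theorems}\label{sec_proof}

\subsection{Proof of Theorem \ref{thm_char}(a)}
It is enough to work in a smooth subdomain $\Omega'\Subset\Omega$. For $\xi\in\bR^n$, let $U^\xi(t,s)=e^{\xi\cdot x}U(t,s)e^{-\xi\cdot x}$.

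\subsubsection{The $L_2$ estimate}
Let $\tau=t_1-t_0>0$ and $0\le f,g\in C_c^\infty(\Omega')$. Solve $Pu=0$ with $u(t_0)=f$, and $P^*\rho=0$ with $\rho(t_1)=g$, both with zero lateral values. Then $m=\int u\rho\,dx=\langle U(t_1,t_0)f,g\rangle$ does not depend on $t$. We may assume $m>0$. The two equations show that
\[
W=\frac{u\rho}m,\qquad\vec J=\frac{u\A^{\mathsf T}\nabla\rho-\rho\A\nabla u}m,
\]
extended by zero, form an admissible pair.

For a smooth function $\beta$ with $\beta(0)=0$, we have
\begin{equation}\label{renorm}
\frac d{dt}\int\rho\,\beta(u)=-\int\rho\,\beta''(u)\A\nabla u\cdot\nabla u-\int V\rho\,\bigl(u\beta'(u)-\beta(u)\bigr).
\end{equation}
The analogous identity for $\int u\beta(\rho)$ has $V^*$ in place of $V$ and the opposite sign. Take $\beta(u)=(u+\epsilon)\log(u+\epsilon)-\epsilon\log\epsilon$. As $\epsilon\downarrow0$, $\beta''(u)$ increases to $1/u$ and $u\beta'(u)-\beta(u)$ increases to $u$. Hence
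\begin{align*}
I&:=\frac1m\int_{t_0}^{t_1}\!\!\int\left(\frac\rho u\,\A\nabla u\cdot\nabla u+\frac u\rho\,\A\nabla\rho\cdot\nabla\rho+(V+V^*)u\rho\right)\\
&\phantom{:}=\left[\int W\log\frac\rho u\,dx\right]_{t_0}^{t_1}.
\end{align*}
Since $\abs{\Div\vec v}\le V+V^*$, we have $\cI\le C(\nu)I$.

On the set $\{W>0\}$, we have $\rho/u=g^2/(mW)$ at time $t_1$ and $u/\rho=f^2/(mW)$ at time $t_0$. Apply Jensen's inequality $\int W\log(h/W)\le\log\int h$ with $h=e^{-2\xi\cdot x}g^2$ at time $t_1$ and with $h=e^{2\xi\cdot x}f^2$ at time $t_0$. This gives
\[
I\le2\log\frac{\norm{e^{\xi\cdot x}f}_2\norm{e^{-\xi\cdot x}g}_2}m+2\xi\cdot\vec D,
\]
where
\begin{equation}\label{displ}
\vec D:=\left[\int xW\,dx\right]_{t_0}^{t_1}=\iint(\vec vW+\vec J).
\end{equation}
By \eqref{flux} and the bound $\abs{\iint\vec J}^2\le\tau\cI$, we get $\abs{\vec D}^2\le\Lambda\tau(1+I)$ with $\Lambda=C(\nu)(1+K)$. Thus $2\xi\cdot\vec D\le\Lambda\abs\xi^2\tau+1+I$. The finite quantity $I$ cancels, and since $U^\xi$ preserves positivity, we conclude that
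\begin{equation}\label{L2}
\norm{U^\xi(t_1,t_0)}_{2\to2}\le2e^{\Lambda\abs\xi^2\tau}.
\end{equation}

\subsubsection{The pointwise estimate}
Let $r\ge2$ and $f\ge0$, and consider a time interval of length $\tau$. By \eqref{markov} and Jensen's inequality, $(U^\xi f)^{r/2}\le U^{r\xi/2}(f^{r/2})$. So \eqref{L2} gives $\norm{U^\xi}_{r\to r}\le2^{2/r}e^{\Lambda r\abs\xi^2\tau/2}$. Moreover $(U^\xi f)^2\le(U^{2\xi}f)(Uf)$, and $\norm U_{r\to\infty}\le(C\tau^{-n/2})^{1/r}$ by \eqref{markov} and \eqref{nash}. Therefore
\[
\norm{U^\xi}_{r\to2r}\le(C\tau^{-n/2})^{1/(2r)}e^{\Lambda r\abs\xi^2\tau}.
\]
Use this with $r=2^k$ on consecutive intervals of length $3\cdot4^{-k}\tau$, $k=1,2,\dots$. Multiplying the bounds, we obtain
\[
\norm{U^\xi}_{2\to\infty}\le C\tau^{-n/4}e^{3\Lambda\abs\xi^2\tau}.
\]
The same argument for $P^*$ bounds $\norm{U^\xi}_{1\to2}$. Splitting the time interval in half, we arrive at
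\[
e^{\xi\cdot(x-y)}G'(t,x,s,y)\le C(t-s)^{-n/2}e^{3\Lambda\abs\xi^2(t-s)}.
\]
The choice $\xi=(x-y)/(6\Lambda(t-s))$ gives \eqref{upper} with $K_0=12\Lambda$. \qed

\subsection{Proof of Theorem \ref{thm_char}(b)}
Let $P$ satisfy \eqref{upper}, and let $(W,\vec J)$ be admissible with $\cI<\infty$. Choose a smooth subdomain $\Omega'\Subset\Omega$ and a cutoff $\chi\in C_c^\infty(\Omega')$, $0\le\chi\le1$, equal to $1$ near the spatial support of the pair. Solve $P^*\rho=0$ in $\Omega'$ with $\rho(t_1)=\chi e^{\xi\cdot x}$. Near the support of the pair, $h=\log\rho$ is smooth and satisfies
\[
\partial_th+\vec v\cdot\nabla h=-\Div(\A^{\mathsf T}\nabla h)-\A\nabla h\cdot\nabla h+V^*.
\]
There $h(t_1,x)=\xi\cdot x$. By \eqref{upper}, $h(t_0,x)\le\xi\cdot x+C_1+K_0\abs\xi^2\tau/4$, where $C_1=C_1(n,C_0,K_0)$ and $\tau=t_1-t_0$. Testing the continuity equation with $h$, we find
\begin{align*}
\xi\cdot\vec D-C_1-\tfrac14K_0\abs\xi^2\tau
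&\le\iint\bigl(\nabla W\cdot\A^{\mathsf T}\nabla h+\vec J\cdot\nabla h-W\A\nabla h\cdot\nabla h+V^*W\bigr)\\
&\le C(\nu)\cI+\iint V^*W .
\end{align*}
Optimize in $\xi$ and use \eqref{displ} to get
\[
\left|\iint\vec vW\right|^2\le C\tau\left(1+\cI+\iint V^*W\right).
\]
This is \eqref{flux} when $V^*=0$. In general, take $V^*=(\abs{\Div\vec v}^2+\epsilon^2)^{1/2}$ and $V=V^*+\Div\vec v$, and let $\epsilon\to0$. \qed

\subsection{Proof of Theorem \ref{thm_lower}}
By translation, scaling, and the usual chaining argument \cite[Section 2]{FS}, it suffices to prove $G(2,x,0,y)\ge c$ for $\abs x,\abs y\le1$. Here $G$ has integral one in $x$ and in $y$.

We use Nash's functional with a weight that solves the adjoint equation. Let
\[
\rho_1(x)=2^{-n}e^{-\sum_i\abs{x_i}},\qquad\rho(t,y)=\int\rho_1(x)G(1,x,t,y)\,dx\quad(0\le t<1).
\]
Then $P^*\rho=0$ and $\int\rho(t,y)\,dy=1$. By \eqref{upper}, $\int e^{\sqrt n\abs{x-y}}G(1,x,t,y)\,dx\le C$. By the Cauchy--Schwarz inequality, $\int e^{-\sqrt n\abs{x-y}}G(1,x,t,y)\,dx\ge1/C$. Hence $\rho(t,\cdot)$ is uniformly comparable to $\rho_1$.

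Fix $\abs y\le1$ and $\epsilon>0$. Put $u=G(\cdot,\cdot,0,y)+\epsilon$ and $H(t)=\int\rho\log u\,dx$. The measure $\rho_1\,dx$ satisfies the Poincar\'e inequality \cite{BL}, so the computation in \eqref{renorm} gives
\[
H'=\int\rho\,\A\nabla\log u\cdot\nabla\log u\ge c\int\rho\,(\log u-H)^2 .
\]
For $\frac12\le t\le1$, the function $G(t,\cdot,0,y)$ has mass one, is uniformly bounded, and has uniformly small tails. Thus $u\ge c_1$ on a subset of a fixed ball of measure at least $c_1$, for some $c_1>0$. It follows that $H'\ge c(\log c_1-H)_+^2$ on $(\frac12,1)$, which forces $H(1)\ge-C$.

Letting $\epsilon\to0$, we get $\int\rho_1\log G(1,\cdot,0,y)\ge-C$. The same argument for $P^*$ gives $\int\rho_1\log G(2,x,1,\cdot)\ge-C$. Since $\rho_1\le1$, Jensen's inequality yields
\[
G(2,x,0,y)\ge\int\rho_1(z)G(2,x,1,z)G(1,z,0,y)\,dz\ge e^{-2C},
\]
as required. \qed

\subsection{Proof of Theorem \ref{thm_main}}
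Exhaust $\Omega$ by smooth subdomains $\Omega_j\Subset\Omega$. Convolve $\A,\vec b,\vec c,d$ with $\zeta_k*\zeta_k$, where $k=k(j)\to\infty$ is so large that the results are defined near $\bR\times\overline\Omega_j$. This preserves (H1) and (H3), so we obtain smooth operators $P_j$. Their drifts extend to the fields $\vec v*\zeta_k*\zeta_k$, which have norm at most $\Theta$. These fields belong to $C_b^\infty(\bR^{n+1})$, because $\vec v*\zeta_k$ is uniformly locally square integrable.

By Lemma~\ref{lem_flux} and Theorem~\ref{thm_char}(a), Green's functions $G_j$ of $P_j$ in $\Omega_j$ satisfy \eqref{gauss}. If $\Omega=\bR^n$ and $V=V^*=0$, we let $G_j$ be the fundamental solution of $P_j$ instead. It also satisfies \eqref{lower}, by Theorem~\ref{thm_lower}.

Let $U_j(t,s)$ be the corresponding operators, extended by zero. They are contractions on $L_2$ and on $L_\infty$. Let $\psi,\chi\in C_c^\infty(\Omega)$ and $u_j(t)=U_j(t,s)\psi$. For large $j$,
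\[
\left|\frac d{dt}\int u_j\chi\right|\le C\int_{\operatorname{supp}\chi}\Bigl((1+\abs{\vec c_j})\abs{\nabla u_j}+(\abs{\vec b_j}+\abs{d_j})\norm\psi_\infty\Bigr).
\]
By \eqref{energy}, $\nabla u_j$ is bounded in $L_2$. Also $\vec b_j,\vec c_j$ converge in $L_{2,\rm loc}$ and $d_j$ converges in $L_{1,\rm loc}$. So $\langle U_j(t,s)\psi,\chi\rangle$ is locally equicontinuous in $t$. The adjoint equation gives equicontinuity in $s$.

By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence of $U_j(t,s)$ converges in the weak operator topology of $L_2(\Omega)$ for all $s\le t$. The limit $U(t,s)$ is weakly continuous in $(t,s)$, and $U(s,s)$ is the identity. For $t>s$, the kernels $G_j(t,\cdot,s,\cdot)$ converge weakly-$*$ in $L_\infty$. Hence $U(t,s)$ has a kernel $G$ with the same bounds. We choose a jointly measurable version for which these bounds hold everywhere.

Now let $\psi\in L_2(\Omega)$. The functions $u_j=U_j(\cdot,s)\psi$ are bounded in $\mathring V_2$ by \eqref{energy}. They are uniformly bounded away from $t=s$ by \eqref{markov} and \eqref{nash}. Since the coefficients converge strongly in the spaces indicated above, and $\A_j\to\A$ boundedly almost everywhere, we may pass to the limit in every term of the equation. The limit $u=U(\cdot,s)\psi$ tends weakly to $\psi$ as $t\downarrow s$, and $\norm{u(t)}_2\le\norm\psi_2$, so the convergence is strong. Thus $u$ is a weak solution.

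Finally, assume \eqref{LPS} with $(n,p)\ne(2,2)$. Then the lower order terms define a bounded form on $\mathring V_2$. Consequently, weak solutions belong to $\mathring V_2^{1,0}$ and satisfy the energy identity; see \cite[Chapter III]{LSU} and \cite[Section 2]{KX}. The contribution of the lower order terms to this identity is
\[
\frac12\iint\bigl(\vec b\cdot\nabla(u^2)+du^2\bigr)+\frac12\iint\bigl(\vec c\cdot\nabla(u^2)+du^2\bigr),
\]
which is nonnegative by (H3) and density. Uniqueness follows. \qed

\subsection{Proof of Theorem \ref{thm_sharp}}
In both parts the coefficients are in $C_b^\infty$, so solutions of at most exponential growth are represented by $G$.

(a) Sufficiency follows from Lemma~\ref{lem_flux} and Theorem~\ref{thm_char}(a). Conversely, assume \eqref{upper}. Write $x=(x_1,x')$, and let $\xi\in\bR$ and $\psi\in C_c^\infty(\bR^{n-1})$. The function
\[
e^{-\xi x_1+\xi^2t}\bigl(e^{t(\Delta'+\xi f)}\psi\bigr)(x')
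\]
solves $Pu=0$. By \eqref{upper} and Young's inequality, $\norm{e^{t(\Delta'+\xi f)}}_{2\to2}\le Ce^{K_0\xi^2t/4}$ for all $t>0$. The spectral theorem gives
\[
\xi\int f\psi^2\le\norm{\nabla\psi}_2^2+\tfrac14K_0\xi^2\norm\psi_2^2 .
\]
Optimizing in $\xi$, we obtain $\abs{\int f\psi^2}\le K_0^{1/2}\norm{\nabla\psi}_2\norm\psi_2$. After integration in $x_1$, the same holds for $\psi\in C_c^\infty(\bR^n)$. Now apply Lemma~\ref{lem_emb}(ii).

(b) Let $a>0$ be a zero of the Bessel function $J_0$. Put $\beta(t)=a\sin(\lambda^2t)$ and
\[
\vec v=\bigl(\lambda^2\sin(x_2-\beta(t)),\ \beta'(t),\ 0,\dots,0\bigr).
\]
This field is divergence free, is bounded by $C\lambda^2$, and has period $2\pi\lambda^{-2}$ in time. Its time average vanishes because $J_0(a)=0$. So it has a time primitive bounded by $C$, and Lemma~\ref{lem_emb}(iii) gives $\norm{\vec v}_*\lesssim\lambda$.

Let $\Phi>0$ be the principal $2\pi$-periodic eigenfunction of $\Phi''+(\sin y)\Phi=\mu\Phi$. The trial function $1+\sin y$ shows that $\mu\ge1/3$. With $\xi=\lambda^{-2}$,
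\[
u=e^{-\xi x_1+(\mu+\xi^2)t}\,\Phi(x_2-\beta(t))
\]
solves $Pu=0$. On the other hand, \eqref{upper} gives $u(t,0)\le Ce^{K_0\xi^2t/4}$. Letting $t\to\infty$, we find $K_0\ge4\mu\lambda^4\ge\lambda^4$. \qed

\section{Proof of Lemma \ref{lem_flux}}\label{sec_flux}

The plan is to make the drift small by stretching time, and then to estimate $W$ in a space with one derivative in $x$ and half a derivative in $t$. In this section, integrals without limits are over $\bR^{n+1}$. We fix conjugate exponents $p$ and $p'$ by $p'=2(n+2)$, and we write
\[
\cT=\partial_t+\vec v\cdot\nabla,\qquad\sigma=\Div\vec v,\qquad\omega_k(X)=2^{k(n+2)}(1+2^k\abs X)^{-n-4}.
\]
The parabolic maximal operator is denoted by $\cM$. Frequencies $(\xi_0,\xi)$ are measured in the parabolic norm.

\subsection{Littlewood--Paley estimates}
Let $\Psi$ be a smooth, real, even function equal to $1$ on $Q_1(0)$ and supported in $Q_2(0)$. Let $S_k$ be the Fourier multiplier with symbol $\Psi(4^{-k}\xi_0,2^{-k}\xi)$. Put $\Delta_0=S_0$ and $\Delta_k=S_k-S_{k-1}$ for $k\ge1$. For $r\in\{p,p'\}$, define
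\[
\cS g=\Bigl(\sum_{k\ge0}4^k\abs{\Delta_kg}^2\Bigr)^{1/2},\qquad\norm g_{H_r}=\norm{\cS g}_r .
\]
We use the following standard facts; see \cite{Ya}, and \cite[Chapter II]{St} for the Fefferman--Stein inequality for $\cM$ on $L_r(\ell_2)$.
\begin{enumerate}[(L1)]
\item $\norm g_{H_r}$ is comparable to $\norm g_r+\norm{\nabla g}_r+\norm{\abs{\partial_t}^{1/2}g}_r$. Schwartz functions with compact spectrum are dense in $H_r$.
\item If $g_k$ has frequencies between $2^{k-2}$ and $2^{k+2}$, then
\[
\Bigl\|\sum_{k\ge0} g_k\Bigr\|_{H_r}\lesssim\Bigl\|\Bigl(\sum_{k\ge0}4^k\abs{g_k}^2\Bigr)^{1/2}\Bigr\|_r .
\]
\item $H_{p'}\subset L_\infty$, and $H_p\subset L_s$ for $1/s=2/p-1$. Both follow from Bernstein's inequality.
\item $\partial_t+\Delta-1$ is an isomorphism from $H_{p'}$ onto the dual of $H_p$. Hence
\[
\norm g_{H_p}\lesssim\norm g_p+\norm{\nabla g}_p+\sup_{\norm\phi_{H_{p'}}\le1}\left|\int g\,\partial_t\phi\right|.
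\]
\item If $F$ is Lipschitz and $F(0)=0$, then $\norm{F(g)}_{H_p}\lesssim\operatorname{Lip}(F)\norm g_{H_p}$.
\end{enumerate}
The last fact follows from (L1) and Strichartz's theorem \cite{Str}, applied in the variable $t$. That theorem says that the $H^{1/2,p}(\bR)$ norm of $h$ is comparable to
\[
\norm h_p+\biggl\|\Bigl(\int_0^\infty\Bigl(\int_{-1}^1\abs{h(\cdot+rs)-h}\,ds\Bigr)^2\frac{dr}{r^2}\Bigr)^{1/2}\biggr\|_p .
\]

For a sequence of functions $a=(a_k)_{k\ge0}$, put
\[
\norm a_{\mathcal C}^2=\sup_{j\ge0,\ X}\fint_{Q_{2^{-j}}(X)}\sum_{k\ge j}\abs{a_k}^2,\qquad\text{and let}\qquad[f]=\norm{(2^{-k}S_kf)_{k\ge0}}_{\mathcal C}.
\]
Since $S_k=S_{k+1}S_k$, we have $\abs{S_kf}\lesssim2^k[f]$.

\begin{lemma}\label{lem_stretch}
Let $M=4^m$ with $m\ge0$ an integer, and let $f^M(t,x)=M^{-1}f(t/M,x)$. Then $[f^M]\lesssim M^{-1/2}\norm f_*$.
\end{lemma}

\begin{proof}
Fix $l\ge0$ with $\abs{\hat\zeta}\ge1/2$ on $Q_{2^{1-l}}(0)$, and set
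\[
a_k(t,x)=2^{-(k+m+l)}(f*\zeta_{k+m+l})(t/M,x).
\]
In the variables $(t/M,x)$, a cylinder $Q_{2^{-j}}$ is covered with bounded overlap by cylinders of radius $2^{-j-m}$ of comparable total measure. Hence $\norm a_{\mathcal C}\lesssim\norm f_*$. Next, $2^{-k}S_kf^M=2^lM^{-1/2}\mathcal K_k*a_k$, where
\[
\widehat{\mathcal K}_k(\xi_0,\xi)=\frac{\Psi(4^{-k}\xi_0,2^{-k}\xi)}{\hat\zeta(4^{-k-l}\xi_0,2^{-k-m-l}\xi)}.
\]
We have $\abs{\mathcal K_k}\lesssim\omega_k$ uniformly in $m$, so $\abs{\mathcal K_k*a_k}^2\lesssim\omega_k*\abs{a_k}^2$. For $k\ge j$, the average of $\omega_k*\abs{a_k}^2$ over $Q_{2^{-j}}(X)$ is at most $C\omega_j*\abs{a_k}^2(X)$. The sum of these terms over $k\ge j$ is at most $C\norm a_{\mathcal C}^2$.
\end{proof}

\begin{lemma}\label{lem_para}
Let $f$ be bounded, let $r\in\{p,p'\}$, and let $h_k$ have frequencies at most $2^{k+5}$. Then
\begin{equation}\label{para}
\sum_{k\ge0}\left|\int f\,h_k\,\Delta_kg\right|\lesssim[f]\,\bigl\|\sup_k\abs{h_k}\bigr\|_{r'}\norm g_{H_r}.
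\end{equation}
Consequently,
\begin{equation}\label{product}
\left|\int fg\phi\right|\lesssim[f]\,\norm g_{H_p}\norm\phi_{H_{p'}}.
\end{equation}
\end{lemma}

\begin{proof}
We recall the tent space inequality of \cite{CMS},
\[
\sum_k\int\abs{a_kb_k}\lesssim\norm a_{\mathcal C}\int\Bigl(\sum_k\sup_{Q_{2^{-k}}(X)}\abs{b_k}^2\Bigr)^{1/2}dX .
\]
To see it in this setting, let $k(X)$ be the least $j\ge0$ with $\sum_{k\ge j}\fint_{Q_{2^{-k}}(X)}\abs{a_k}^2\le C_1\norm a_{\mathcal C}^2$. If $C_1$ is large, Chebyshev's inequality shows that $k(X)\le j$ on at least half of every cylinder of radius $2^{-j}$. So the left side is at most $2\int\sum_{k\ge k(X)}\fint_{Q_{2^{-k}}(X)}\abs{a_kb_k}\,dX$, and the Cauchy--Schwarz inequality applies.

In the $k$th term of \eqref{para} we may replace $f$ by $S_{k+6}f$. Take $a_k=2^{-k}S_{k+6}f$ and $b_k=2^kh_k\Delta_kg$. On $Q_{2^{-k}}(X)$ we have $\abs{b_k}\lesssim2^k\cM h_k(X)\,\cM(\Delta_kg)(X)$. H\"older's inequality and the Fefferman--Stein inequality now give \eqref{para}. For \eqref{product}, apply \eqref{para} to both sums in
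\begin{equation}\label{bony}
g\phi=\sum_{k\ge0}\Delta_kg\,S_{k+3}\phi+\sum_{k\ge4}S_{k-4}g\,\Delta_k\phi .\qedhere
\end{equation}
\end{proof}

\subsection{Half a time derivative}
For a compactly supported function $z$, let
\[
\cR(z)=\sup\left\{\left|\int z\,\cT\psi\right|:\ \psi\text{ is a Schwartz function},\ \norm\psi_{H_{p'}}\le1\right\}.
\]
We want to control $\partial_tz$ by $\cT z$. The obstacle is the product of the low frequencies of $z$ with the high frequencies of $\sigma$. The next lemma handles this product by means of a second function $\tilde z$ that equals $1$ on a larger set.

\begin{lemma}\label{lem_half}
There is $\alpha=\alpha(n)\in(0,1)$ with the following property. Let $\vec v\in C_b^\infty$ and $[\vec v]\le\varepsilon$, where $0<\varepsilon\le1$. Let $z,Z,\tilde z$ be compactly supported Lipschitz functions with values in $[0,1]$, such that $Z=1$ where $z\ne0$, and $Z=0$ where $\tilde z\ne1$. Then
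\[
\norm z_{H_p}\lesssim\norm z_p+\norm{\nabla z}_p+\cR(z)+\cR(\tilde z)+\varepsilon^\alpha\bigl(\norm z_{H_p}+\norm Z_{H_p}+\norm{\tilde z}_{H_p}\bigr).
\]
\end{lemma}

\begin{proof}
Let $\phi$ be a Schwartz function with compact spectrum and $\norm\phi_{H_{p'}}\le1$. By (L4) and the definition of $\cR(z)$, it suffices to estimate $\int z\,\vec v\cdot\nabla\phi$. Put $\phi_k=\Delta_k\phi$ and $\phi^*=\cM\cS\phi$. Then $\norm{\phi^*}_{p'}\lesssim1$ and
\[
2^k\abs{\phi_k}+\abs{\nabla\phi_k}+2^{-k}\abs{\partial_t\phi_k}\lesssim\phi^*.
\]

\emph{Step 1: interaction between $z$ and $1-\tilde z$.} Let
\[
w=1-\tilde z,\qquad w_k=\omega_k*w,\qquad q_k=\omega_k*(zw_k),
\]
and fix $\gamma=(1+p)/2\in(1,p)$. We claim that there is a function $Z^*$ with $\norm{Z^*}_p\lesssim\norm Z_{H_p}$ such that
\begin{equation}\label{qk}
\sum_{k\ge0}2^k\min(\delta,q_k)\lesssim\delta^{1-1/\gamma}Z^*\quad(0<\delta\le1),\qquad\sum_{k\ge0}2^kq_k\lesssim Z^*.
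\end{equation}

Let $g=\cM(\nabla Z)+\cM\cS Z$. We have $\abs Z\lesssim\cS Z$ and $\abs{Z-S_kZ}\lesssim2^{-k}\cS Z$. On $Q_{2^{1-k}}(X)$ we also have $\abs{\nabla S_kZ}+2^{-k}\abs{\partial_tS_kZ}\lesssim g(X)$. Choosing $2^{-k}$ comparable to $\abs{X-Y}$ when $\abs{X-Y}\le1$, we see that
\[
\abs{Z(X)-Z(Y)}\lesssim\abs{X-Y}(g(X)+g(Y))\quad\text{for almost all }X,Y.
\]
The hypothesis on $Z$ gives $z(X)w(Y)\le\abs{Z(X)-Z(Y)}^\gamma$. Since $\gamma<2$, it follows that
\[
q_k\lesssim\min\bigl(1,(2^{-k}Z^*)^\gamma\bigr),\qquad Z^*:=\bigl(\cM\cM(g^\gamma)\bigr)^{1/\gamma}.
\]
Since $\gamma<p$, we have $\norm{Z^*}_p\lesssim\norm Z_{H_p}$. Since $\gamma>1$, summation in $k$ gives \eqref{qk}.

\emph{Step 2: removal of the harmless terms.} Apply \eqref{bony} to $z\nabla\phi$, and write
\[
S_{k-4}z\,\nabla\phi_k=\nabla(\phi_kS_{k-4}z)-\phi_kS_{k-4}\nabla z .
\]
Two applications of \eqref{para}, with $r=p$ and $r=p'$, give
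\[
\int z\,\vec v\cdot\nabla\phi=\sum_{k\ge4}\int\vec v\cdot\nabla(\phi_kS_{k-4}z)+O(\varepsilon\norm z_{H_p}).
\]
Let $\delta=\varepsilon^{1/2}$ and $E_k=\{w_k\le\delta\}$. Split $\phi_kS_{k-4}z=\psi_k+\psi_k'$, where
\[
\psi_k=\phi_kS_{k-4}(z1_{E_k}),\qquad\psi_k'=\phi_kS_{k-4}(z1_{E_k^c}).
\]
Both functions have frequencies between $2^{k-2}$ and $2^{k+2}$. Since $1_{E_k^c}\le w_k/\delta$, we have $\abs{\nabla\psi_k'}\lesssim\delta^{-1}q_k\phi^*$. Replacing $\vec v$ by $S_{k+2}\vec v$ in the $k$th term and using \eqref{qk}, we get
\[
\sum_k\left|\int\vec v\cdot\nabla\psi_k'\right|\lesssim\frac\varepsilon\delta\int\phi^*\sum_k2^kq_k\lesssim\frac\varepsilon\delta\norm Z_{H_p}.
\]

\emph{Step 3: the main term.} The finite sum $\psi=\sum_{k\ge4}\psi_k$ is a Schwartz function. Since $\abs{\psi_k}\lesssim\abs{\phi_k}$, (L2) gives $\norm\psi_{H_{p'}}\lesssim1$. Using $\int\partial_t\psi=0$ and $1=\tilde z+w$, we write
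\begin{equation}\label{three}
\int\vec v\cdot\nabla\psi=\int\tilde z\,\cT\psi+\int w\,\partial_t\psi+\int w\,\vec v\cdot\nabla\psi .
\end{equation}
The first term is $O(\cR(\tilde z))$.

For the other two, note that $w_k(X)\le(1+2^k\abs{X-Y})^{n+4}w_k(Y)$. The kernel of $S_{k-4}$ and its derivatives decay rapidly, so
\begin{equation}\label{small}
w_k\bigl(\abs{\nabla\psi_k}+2^{-k}\abs{\partial_t\psi_k}\bigr)\lesssim\phi^*\,\omega_k*(zw_k1_{E_k})\lesssim\phi^*\min(\delta,q_k).
\end{equation}
In $\int w\,\partial_t\psi_k$ we may replace $w$ by $S_{k+2}w$, and $\abs{S_{k+2}w}\lesssim w_k$. By \eqref{small} and \eqref{qk}, the second term in \eqref{three} is $O(\delta^{1-1/\gamma}\norm Z_{H_p})$.

Finally, $w=S_kw-\sum_{i>k}\Delta_i\tilde z$, so the third term equals
\[
\sum_{k}\int S_{k+3}\vec v\cdot\nabla\psi_k\,S_kw-\sum_i\int\vec v\cdot\vec h_i\,\Delta_i\tilde z,\qquad\vec h_i:=\sum_{4\le k<i}\nabla\psi_k .
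\]
By \eqref{small} and \eqref{qk}, the first sum is $O(\varepsilon\norm Z_{H_p})$. The difference $\vec h_i-S_i\nabla\psi$ involves only the $\psi_k$ with $\abs{k-i}\le2$. Thus $\sup_i\abs{\vec h_i}\lesssim\cM(\nabla\psi)+\cM\phi^*$, and by \eqref{para} the second sum is $O(\varepsilon\norm{\tilde z}_{H_p})$.

Collecting the estimates, we obtain the lemma with $\alpha=\frac12(1-1/\gamma)$.
\end{proof}

\subsection{Summation over level sets}
\begin{lemma}\label{lem_level}
There is $\varepsilon=\varepsilon(n)\in(0,1)$ with the following property. Let $\vec v\in C_b^\infty$ with $[\vec v]\le\varepsilon$, and let $\vec a=\vec a(x)$ satisfy $\abs{\vec a},\abs{\nabla\vec a}\le n$. Let $W\ge0$ be Lipschitz and let $\vec F$ and $g$ be bounded, all with compact support in $\bR^{n+1}$. If
\[
\cT W=\Div\vec F+g+(\vec v\cdot\vec a)W,
\]
then
\[
\norm W_{H_p}\lesssim\mathcal E:=\int\left(\frac{\abs{\nabla W}^2+\abs{\vec F}^2}W+\abs g+(1+\abs\sigma)W\right).
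\]
\end{lemma}

\begin{proof}
Assume $\mathcal E<\infty$. Fix a smooth nondecreasing function $\eta$ with $\eta=0$ on $(-\infty,\frac12]$, $\eta=1$ on $[4,\infty)$, and $\eta'>0$ on $[1,2]$. For $j\in\mathbb Z$, put
\[
m_j=\min\bigl((2^{-j}W-1)_+,1\bigr),\qquad z_j=\eta(2^{-j}W),\qquad e_j=2^{-j}W\eta'(2^{-j}W),
\]
and let $N_j=\norm{m_j}_{H_p}$. Then $W=\sum_j2^jm_j$. The function $m_j$ is a Lipschitz function of $z_j$, while $z_j$ and $e_j$ are Lipschitz functions of $m_{j-1}+m_j+m_{j+1}$. By (L1) and (L5),
\[
N_j\lesssim\norm{z_j}_{H_p},\qquad\norm{z_j}_{H_p}+\norm{\vec ae_j}_{H_p}\lesssim N_{j-1}+N_j+N_{j+1}.
\]
Let $O_j=\{W>2^{j-1}\}$ and
\[
d_j=2^{-j}\int_{O_j\setminus O_{j+3}}\left(\frac{\abs{\nabla W}^2+\abs{\vec F}^2}W+\abs g\right)+\int_{O_j}(1+\abs\sigma).
\]
Then $\sum_j2^jd_j\lesssim\mathcal E$.

The equation shows that $\Div\vec F$ is bounded, so the chain rule gives
\[
\cT z_j=\Div\vec F_j+g_j+\vec v\cdot\vec ae_j,
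\]
where $\vec F_j=2^{-j}\eta'\vec F$ and $g_j=2^{-j}\eta'g-4^{-j}\eta''\vec F\cdot\nabla W$, with $\eta'$ and $\eta''$ evaluated at $2^{-j}W$. We have
\[
\norm{z_j}_2^2+\norm{\nabla z_j}_2^2+\norm{\vec F_j}_2^2+\norm{g_j}_1+\norm{\sigma z_j}_1\lesssim d_j .
\]
Since $m_{j-2}=1$ on $O_j$, (L3) gives $\abs{O_j}^{2/p-1}\lesssim N_{j-2}$. By H\"older's inequality,
\[
\norm{z_j}_p+\norm{\nabla z_j}_p+\norm{\vec F_j}_p\lesssim d_j^{1/2}\abs{O_j}^{1/p-1/2}\lesssim(d_jN_{j-2})^{1/2}.
\]
Now $\int z_j\cT\psi=-\int\psi\,\cT z_j-\int\sigma z_j\psi$. So (L3) and \eqref{product} yield
\[
\cR(z_j)\lesssim(d_jN_{j-2})^{1/2}+d_j+\varepsilon(N_{j-1}+N_j+N_{j+1}).
\]

The functions $z=z_j$, $Z=m_{j-2}$, and $\tilde z=z_{j-4}$ satisfy the hypotheses of Lemma~\ref{lem_half}. That lemma and Young's inequality give
\[
N_j\lesssim\varepsilon^\alpha\sum_{\abs{i-j}\le6}N_i+\varepsilon^{-\alpha}(d_j+d_{j-4}).
\]
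Multiply by $\lambda_j=2^j\min(1,2^{j+l})$, where $l$ is an integer, and sum over $j$. The sum $\sum_j\lambda_jN_j$ is finite, because $N_j\le C(W)2^{-j}$ and $N_j=0$ for large $j$. Since $\lambda_i/\lambda_j\le4^{\abs{i-j}}$, the first term on the right is absorbed when $\varepsilon=\varepsilon(n)$ is small. Letting $l\to\infty$, we obtain $\norm W_{H_p}\le\sum_j2^jN_j\lesssim\mathcal E$.
\end{proof}

\subsection{End of the proof}
Let $\norm{\vec v}_*\le\Theta$. By Lemma~\ref{lem_stretch}, there is $M=4^m\lesssim(1+\Theta)^2$ such that $\tilde{\vec v}=\vec v^M$ satisfies $[\tilde{\vec v}]\le\varepsilon(n)$. Let $(W,\vec J)$ be admissible for $\vec v$ on $[t_0,t_1]$, with $\cI<\infty$, and put $\tau=t_1-t_0$. Take $\theta\in C_c^\infty(Mt_0,Mt_1)$ with $0\le\theta\le1$ and $\int\abs{\theta'}\le2$, and set
\[
\tilde W=\theta(t)W(t/M,x),\qquad\tilde{\vec J}=M^{-1}\theta(t)\vec J(t/M,x).
\]

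To localize, let $\varpi(t,x)=\exp(-\sqrt{1+t^2}-\sqrt{1+\abs x^2})$ and $\varpi_Y=\varpi(\cdot-Y)$. Then
\[
(\partial_t+\tilde{\vec v}\cdot\nabla)(\varpi_Y\tilde W)=-\Div(\varpi_Y\tilde{\vec J})+g+(\tilde{\vec v}\cdot\vec a)\varpi_Y\tilde W,
\]
where $\vec a=\nabla\log\varpi_Y$ is independent of $t$ and
\[
g=\tilde{\vec J}\cdot\nabla\varpi_Y+\tilde W\partial_t\varpi_Y+\varpi_Y\bigl(\theta'(t)W(t/M,x)-\tilde W\Div\tilde{\vec v}\bigr).
\]
Apply Lemma~\ref{lem_level} and integrate in $Y$. Since $\abs{\nabla\varpi_Y}$ and $\abs{\partial_t\varpi_Y}$ are at most $\varpi_Y$, and $2\abs{\tilde{\vec J}}\le\abs{\tilde{\vec J}}^2/\tilde W+\tilde W$, we obtain
\begin{align*}
\int\norm{\varpi_Y\tilde W}_{H_p}\,dY
&\lesssim1+\int\left(\frac{\abs{\nabla\tilde W}^2+\abs{\tilde{\vec J}}^2}{\tilde W}+(1+\abs{\Div\tilde{\vec v}})\tilde W\right)\\
&\lesssim M(1+\cI+\tau).
\end{align*}
Fix $\chi\in C_c^\infty(\bR^{n+1})$ with $\int\chi\varpi=1$. By \eqref{product},
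\[
\left|\int\tilde{\vec v}\,\tilde W\right|\le\int\left|\int\tilde{\vec v}\,\varpi_Y\tilde W\,\chi(\cdot-Y)\right|dY\lesssim M(1+\cI+\tau).
\]
Letting $\theta$ tend to $1$ on $(Mt_0,Mt_1)$, we get $\abs{\iint\vec vW}\lesssim M(1+\cI+\tau)$.

Finally, for $r=2^j$, apply this bound to
\[
r\vec v(r^2t,rx),\qquad r^nW(r^2t,rx),\qquad r^{n+1}\vec J(r^2t,rx).
\]
Neither $\norm{\vec v}_*$ nor $\cI$ changes, and so
\[
\left|\int_{t_0}^{t_1}\!\!\int\vec vW\right|\lesssim M\left(r(1+\cI)+\frac\tau r\right).
\]
Choosing $r^2$ comparable to $\tau/(1+\cI)$ gives \eqref{flux} with $K\lesssim M^2\lesssim(1+\Theta)^4$. \qed

\end{document}
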